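\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Green functions and a divergence-free field]{Green functions, smooth distances, and a divergence-free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feneuil, Li, and Mayboroda proved that a 1-sided Chord-Arc Domain has uniformly rectifiable boundary exactly when $|\nabla\ln(G/D)|^2D\,dX$ is a Carleson measure, where $G$ is the Green function of a weak Dahlberg-Kenig-Pipher operator and $D$ is a regularized distance. We give a short proof of the full theorem. The main ingredient is a divergence-free vector field, obtained by carrying the boundary measure into the domain along non-tangential curves. With this field the estimate follows from one integration by parts in the original domain. We use no stopping time, no flattening of the boundary, and no elliptic measure.
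\end{abstract}

\maketitle

\noindent{\bf Key words:} Uniform rectifiability, Chord-Arc Domains, Green functions, regularized distance, divergence-free vector fields.

\tableofcontents

\section{Introduction}

\subsection{Motivation and predecessors}

In a half-space, the Green function of the Laplacian with pole at infinity is the distance to the boundary. David and Mayboroda \cite{DM} showed that a weak, approximate form of this identity characterizes uniform rectifiability. Carleson measure versions were then obtained in the half-space \cite{DLM} and for boundaries of codimension greater than one \cite{DFM}. The characterization in codimension one, for the natural class of operators, is due to Feneuil, Li, and Mayboroda \cite{FLM}. It is in turn an input for the second derivative estimates of \cite{FL}.

The proof in \cite{FLM}, the only one we know of, is long. It builds a corona decomposition adapted to Tolsa's $\alpha$-numbers, flattens each approximating graph, and changes variables a second time to simplify the operator. One term of the resulting computation is controlled by the $A_\infty$ property of the elliptic measure, which needs a separate argument and \cite{CHMT}. The converse relies on the free boundary theorem of \cite{HMMTZ}.

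In higher codimension there is a shortcut. Feneuil \cite{Fen} observed that the divergence-free field $\int (X-y)|X-y|^{-n}d\sigma(y)$ is parallel to the gradient of the regularized distance up to a Carleson error. In \cite{DFM} the Green function estimate is deduced from this fact and from $A_\infty$. In codimension one the integral diverges, and \cite{Fen} names the lack of a substitute as the obstacle to the method. We construct such a substitute, and we show that $A_\infty$ is not needed.

\subsection{Statement of the main result}

Let $n\ge2$ and $d=n-1$. Let $\om\subset\R^n$ be a domain, $R_0:=\diam\om\in(0,\infty]$, and $\delta(X):=\dist(X,\pom)$. A \emph{boundary ball} is a ball of $\R^n$ with center in $\pom$. We fix an Ahlfors regular measure $\sigma$ with support $\pom$, so that
\begin{equation}\label{AR}
C_\sigma^{-1}r^d\le\sigma(B(x,r))\le C_\sigma r^d\qquad\text{for }x\in\pom,\ 0<r<R_0 .
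\end{equation}
We also fix $\beta>0$ and set
\begin{equation}\label{defD}
D(X)=D_\sigma(X):=\Big(\int|X-y|^{-d-\beta}\,d\sigma(y)\Big)^{-1/\beta}.
\end{equation}
We write $f\in CM$ if $\iint_{B\cap\om}|f|^2\delta^{-1}\le Mr^d$ for some $M$ and all boundary balls $B$ of radius $r<R_0$.

Let $L=-\diver\A\nabla$, where $\A$ is real, not necessarily symmetric, and
\begin{equation}\label{ell}
\A\xi\cdot\xi\ge C_\A^{-1}|\xi|^2,\qquad|\A\xi|\le C_\A|\xi|\qquad\text{for }\xi\in\R^n .
\end{equation}
Following \cite{FLM}, $L$ is a \emph{weak DKP operator} if
\begin{equation}\label{DKP}
\A=\B+\cC\qquad\text{with}\qquad\delta|\nabla\B|+|\cC|\in CM .
\end{equation}
The remaining definitions are recalled in Section \ref{SMisc}.

\begin{theorem}[{\cite[Theorem 1.12]{FLM}}]\label{Main}
Let $\om$ be a 1-sided Chord-Arc Domain, let $L$ be a weak DKP operator on $\om$, and let $G^{X_0}$ be its Green function with pole $X_0$. For a boundary ball $B$ and a positive function $u$, consider the estimate
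\begin{equation}\label{est}
\iint_{B\cap\om}\Big|\frac{\nabla u}{u}-\frac{\nabla D}{D}\Big|^2D\,dX\le C\sigma(B).
\end{equation}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\om$ is a Chord-Arc Domain.
\item $\pom$ is uniformly rectifiable.
\item There is $C$ such that \eqref{est} holds for every $B$ and every positive solution of $Lu=0$ in $2B\cap\om$ with zero trace on $2B\cap\pom$.
\item There is $C$ such that \eqref{est} holds with $u=G^{X_0}$, for every $X_0\in\om$ and every $B$ with $X_0\notin2B$.
\item There are $X_0\in\om$ and $C$ such that \eqref{est} holds with $u=G^{X_0}$, for every $B$ with $X_0\notin2B$.
\end{enumerate}
When they hold, $C$ can be taken to depend only on $n$, $\beta$, $C_\A$, the Carleson constant in \eqref{DKP}, and the Chord-Arc constants of $\om$.
\end{theorem}

The proof also gives the version in \cite{FLM} for the Green function with pole at infinity; see Theorem \ref{Tconv}.

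Besides classical elliptic theory and Hardy's inequality, we quote two results: the implication $(i)\implies(ii)$, due to David--Jerison and Semmes, and Tolsa's estimate on the $\alpha$-numbers. Both are also quoted in \cite{FLM}. No result of \cite{FLM} is used. Its other theorems (on $A_\infty$, on bounded solutions, and a counterexample) are not reproved here.

\subsection{Main steps of the proof}

Since $(iii)\implies(iv)\implies(v)$ is trivial, it remains to prove $(ii)\implies(iii)$, in Steps 1--3, and $(v)\implies(i)$, in Step 4.

\medskip
\noindent{\bf Step 1: $D$ is almost affine.} We deduce this from Tolsa's theorem by comparing $\sigma$ with flat measures. The argument is not new (see \cite{DEM,Fen,FLM}), but we include it.

\medskip
\noindent{\bf Step 2: A divergence-free field.} From each $y\in\pom$ we draw a curve through points where $D$ is largest in $\om\cap\overline B(y,2^k)$, $k\in\mathbb Z$. Where $\pom$ is nearly flat, this curve nearly follows the normal. Letting the mass $\sigma$ flow along the curves gives a divergence-free field, almost parallel to $\nabla D$. The kernel attached to each curve is that of the Bogovskii formula on John domains \cite{ADM}; the choice of the curves and the resulting Carleson estimate appear to be new. An antisymmetric correction, akin to the treatment of tangential terms in \cite{KP}, then produces $w\approx\delta$ such that $\A\nabla w$ is divergence free up to a Carleson error.

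\medskip
\noindent{\bf Step 3: Integration by parts.} We test $Lu=0$ with a cut-off function times $w/u$, as in \cite{DFM,FLM}. The delicate term is an average of $\ln(u/w)$ near the boundary, and those papers bound its absolute value by means of $A_\infty$. Its sign is such that an upper bound suffices, and the upper bound holds for every elliptic operator.

\medskip
\noindent{\bf Step 4: The converse.} As in \cite{DM,FLM}, compactness reduces the problem to the case where $D$ solves an equation with constant coefficients. We then blow up at points where $|\nabla D|$ is almost maximal, a device borrowed from Alt and Caffarelli \cite{AC}, and apply the strong maximum principle. Related blow-up arguments appear in \cite{DEM,FL}.

\subsection{Organisation of the paper}

Section \ref{SMisc} contains the definitions and a lemma on positive solutions. Sections \ref{Salpha}--\ref{Sconv} carry out the four steps in order. Constants in $\lesssim$, $\approx$, and $O(\cdot)$ depend only on $n$, $\beta$, and the constants in the hypotheses in force. Double integrals are taken with respect to Lebesgue measure, over $\om$ unless otherwise indicated.

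\section{Miscellaneous}\label{SMisc}

\subsection{Chord-Arc Domains}

An open set $O$ satisfies the \emph{corkscrew condition} if there is $c>0$ such that, for every boundary ball $B$ of radius $r<R_0$, the set $B\cap O$ contains a ball $B(X_B,cr)$. We call $X_B$ a corkscrew point. A \emph{1-sided Chord-Arc Domain} is a domain that satisfies \eqref{AR}, the corkscrew condition, and the Harnack chain condition. We only use the last condition in the following form, obtained by joining the centers of the balls in a chain.

\begin{enumerate}
\item[(P)] For each $\Lambda\ge1$ there is $C_\Lambda$ such that any $X,Y\in\om$ with $\delta(X),\delta(Y)\ge\rho$ and $|X-Y|\le\Lambda\rho$ are joined in $\om$ by a polygonal path of length at most $C_\Lambda\rho$ on which $\delta\ge\rho/C_\Lambda$.
\end{enumerate}

If $\R^n\setminus\overline\om$ also satisfies the corkscrew condition, then $\om$ is a \emph{Chord-Arc Domain}. The set $\pom$ is \emph{uniformly rectifiable} if, in each boundary ball of radius $r<R_0$, a fixed fraction of $\sigma$ is carried by the image of $B(0,r)\subset\R^d$ under a Lipschitz map with fixed constant. The boundary of a Chord-Arc Domain is uniformly rectifiable, with control of the constants \cite{DJ,Sem}. This is $(i)\implies(ii)$.

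From now on $\om$ is a 1-sided Chord-Arc Domain. Summing over dyadic annuli, we get from \eqref{AR} that
\begin{equation}\label{Dbounds}
D\approx\delta,\qquad|\nabla D|+\delta|\nabla^2D|\le C_0\qquad\text{in }\om .
\end{equation}
A covering argument gives, for $x\in\pom$ and $r,s>0$,
\begin{equation}\label{layer}
|\{X\in B(x,r)\cap\om:\ \delta(X)<s\}|\lesssim s\,r^d .
\end{equation}

\subsection{Preliminary PDE estimates}

A function $u$ has zero trace on $B\cap\pom$ when $\eta u\in W^{1,2}_0(\om)$ for all $\eta\in C_0^\infty(B)$. All we need to know about $G^{X_0}$ is that it is a positive solution in $\om\setminus\{X_0\}$, with zero trace in every ball that omits $X_0$.

We use the interior Harnack inequality and the following classical facts. If $B$ is a boundary ball of radius $1$ and $u\ge0$ is a solution in $4B\cap\om$ with zero trace, then its extension by zero is a subsolution in $4B$. The inequalities of Caccioppoli and Moser (see \cite[Theorem 4.1]{HL}) therefore give
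\begin{equation}\label{Moser}
\|\nabla u\|_{L^2(2B\cap\om)}\lesssim\sup_{3B\cap\om}u\le C_p\Big(\iint_{4B\cap\om}u^p\Big)^{1/p}\qquad\text{for every }p>0 .
\end{equation}
Since $\pom$ is Ahlfors regular of dimension greater than $n-2$, we also have Hardy's inequality \cite{Anc,Lew}:
\begin{equation}\label{Hardy}
\iint f^2\delta^{-2}\lesssim\iint|\nabla f|^2\qquad\text{for }f\in W_0^{1,2}(\om).
\end{equation}
The next lemma does not require \eqref{DKP}. Its second part is a variant of Moser's logarithmic estimate.

\begin{lemma}\label{Llog}
The following holds if $K$ is large enough, depending on the constants of $\om$. Suppose that $R_0\ge K$, that $B$ is a boundary ball of radius $1$, and that $u$ is a positive solution in $KB\cap\om$ with zero trace and $u(X_B)=1$. Then
\begin{equation}\label{log1}
|\ln u|\lesssim1+|\ln\delta|\qquad\text{in }4B\cap\om .
\end{equation}
Moreover, if $\eta\in C_0^\infty(2B)$, $0\le\eta\le1$, and $|\nabla\eta|\le2$, then
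\begin{equation}\label{log2}
\iint\eta^2\ln^2(1+u/\epsilon)\,\delta^{-2}\lesssim\epsilon^{-1}\qquad\text{for all }\epsilon>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X\in4B\cap\om$, and let $x\in\pom$ be a closest point. Use (P) to go from $X$ to $X_B$ through corkscrew points of the balls $B(x,2^i\delta(X))$ with $i\ge0$ and $2^i\delta(X)<4$. This takes $O(1+|\ln\delta(X)|)$ paths, all contained in $\frac K2B$ if $K$ is large. By Harnack's inequality $\ln u$ varies by $O(1)$ on each of them, which proves \eqref{log1}.

By \eqref{log1} and \eqref{layer}, $\iint_{4B\cap\om}u^p\lesssim1$ for some small $p>0$. So \eqref{Moser} shows that $u\lesssim1$ in $3B\cap\om$ and $\iint_{2B\cap\om}|\nabla u|^2\lesssim1$. Set $g=\ln(1+u/\epsilon)$. Testing the equation with $\eta^2u/(\epsilon+u)$, we obtain
\[
\epsilon\iint\eta^2\A\nabla g\cdot\nabla g=-\iint\frac{u}{\epsilon+u}\,\A\nabla u\cdot\nabla(\eta^2)\lesssim1 .
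\]
Since also $g^2\le u/\epsilon$, we have $\iint|\nabla(\eta g)|^2\lesssim\epsilon^{-1}$. Now apply \eqref{Hardy} to $\eta g$.
\end{proof}

\section{Tolsa's $\alpha$-numbers and the smooth distance}\label{Salpha}

In Sections \ref{Salpha}--\ref{Sdirect} we assume that $\pom$ is uniformly rectifiable.

A \emph{flat measure} is a measure $\lambda\cH^d|_P$, where $\lambda\ge0$ and $P$ is a hyperplane. For $X\in\R^n$ and $r>0$, let
\[
\dist_{X,r}(\mu,\mu'):=r^{-n}\sup\Big|\int f\,d(\mu-\mu')\Big|,
\]
where $f$ runs over the $1$-Lipschitz functions supported in $\overline B(X,r)$. Clearly
\begin{equation}\label{mono}
\dist_{X,r}\le(r'/r)^n\dist_{X',r'}\qquad\text{if }B(X,r)\subset B(X',r').
\end{equation}
For $r<R_0$, let $\alpha(X,r)$ be the infimum of $\dist_{X,r}(\sigma,\mu)$ over flat measures $\mu$. For $r\ge R_0$, set $\alpha(X,r)=1$. Then $\alpha\lesssim1$, and $\alpha$ inherits \eqref{mono} up to a constant. Tolsa's theorem \cite[Theorem 1.2]{Tol}, written with balls instead of dyadic cubes, states that
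\begin{equation}\label{Tolsa}
\int_{B(x,R)}\int_0^R\alpha(y,r)^2\,\frac{dr}r\,d\sigma(y)\lesssim R^d\qquad\text{for }x\in\pom,\ 0<R<R_0 .
\end{equation}
For $X\in\om$ we define
\[
\alpha_j(X):=\alpha(X,2^j\delta(X)),\qquad a(X):=\sum_{j\ge4}2^{-j\beta}\alpha_j(X).
\]

\begin{lemma}\label{La}
We have $a\in CM$. Moreover, $a(Y)\le C_\Lambda a(X)$ whenever $X,Y\in\om$ satisfy $|X-Y|\le\Lambda\delta(X)$ and $\delta(Y)\ge\delta(X)/\Lambda$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{mono} and a shift of the index $j$. For the first, \eqref{mono} gives $\alpha_j(X)\lesssim\alpha(y,r)$ when $y\in\pom\cap B(X,2\delta(X))$ and $2^{j+1}<r/\delta(X)<2^{j+2}$. We average over these $(y,r)$ and use Fubini's theorem to get
\[
\iint_{B(x,R)\cap\om}\alpha_j^2\,\delta^{-1}\lesssim\int_{B(x,3R)}\int_0^{2^{j+2}R}\alpha(y,r)^2\,\frac{dr}r\,d\sigma(y)\lesssim jR^d .
\]
The last step uses \eqref{Tolsa} for $r<R$ and $\alpha\lesssim1$ for $r\ge R$. Minkowski's inequality concludes.
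\end{proof}

\begin{lemma}\label{Lflat}
There is $\epsilon_0>0$ with the following property. Let $X\in\om$ satisfy $a(X)\le\epsilon_0$, and write $\delta=\delta(X)$. Then there is a flat measure $\mu=\lambda\cH^d|_P$, with $\lambda\approx1$ and $\delta/2\le\dist(X,P)\le4\delta$, such that
\begin{equation}\label{flat}
\Big|\int f\,d(\sigma-\mu)\Big|\lesssim a(X)
\end{equation}
for all $f\in C^1(\R^n\setminus\{X\})$ with $|f(y)|+|X-y||\nabla f(y)|\le\delta^\beta|X-y|^{-d-\beta}$.
\end{lemma}

\begin{proof}
We may assume that $X=0$ and $\delta=1$. We write $\dist_r$ for $\dist_{0,r}$, $\alpha_j$ for $\alpha_j(0)$, and $\tau_r(y):=(r-|y|)_+$.

Let $r=2^j$, $j\ge4$. Call $\lambda\cH^d|_P$ \emph{admissible at scale $r$} if $C_1^{-1}\le\lambda\le C_1$ and $P$ meets $B(0,r/4)$, where $C_1$ is a large constant. Suppose that $r<R_0$ and that $\dist_r(\sigma,\lambda\cH^d|_P)$ is small. Since $\int\tau_{r/4}\,d\sigma\gtrsim r^n$, testing with $\tau_{r/4}$ shows that $P$ meets $B(0,r/4)$ and that $\lambda\gtrsim1$. Testing with $\tau_r$ then shows that $\lambda\lesssim1$, so the measure is admissible. It follows that for each $j\ge4$ there is $\mu_j$, admissible at scale $2^j$, with
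\[
\dist_{2^j}(\sigma,\mu_j)\lesssim\alpha_j .
\]
Indeed, if $\alpha_j$ is small we take a minimizer, which exists by compactness. Otherwise any admissible measure will do.

Next we claim that if $\mu$ is admissible at scale $r$ and $\mu'=\lambda'\cH^d|_{P'}$ with $\lambda'\le C_1$, then
\begin{equation}\label{planes}
\dist_R(\mu,\mu')\lesssim e:=\dist_r(\mu,\mu')\qquad\text{for }R\ge r .
\end{equation}
We may assume that $e$ is small. Testing with $\min\{\dist(\cdot,P'),\tau_r\}$, we find a point $p\in B(0,r/2)$ in the plane of $\mu$ such that $\dist(p,P')\lesssim er$. Let $\mu''$ be the translate of $\mu'$ whose plane contains $p$. Then $\dist_R(\mu',\mu'')\lesssim e$ for all $R\ge r$. By homogeneity, $\dist_{p,s}(\mu,\mu'')$ does not depend on $s$. So \eqref{mono} yields
\[
\dist_R(\mu,\mu'')\lesssim\dist_{p,2R}(\mu,\mu'')=\dist_{p,r/2}(\mu,\mu'')\lesssim\dist_r(\mu,\mu'')\lesssim e,
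\]
and \eqref{planes} follows.

Take $\mu:=\mu_4$. Applying \eqref{planes} to the pairs $\mu_j,\mu_{j+1}$, we obtain
\[
\dist_{2^k}(\sigma,\mu)\lesssim\alpha_4+\dots+\alpha_k\qquad\text{for }k\ge4 .
\]
The plane $P$ of $\mu$ meets $B(0,4)$. It misses $B(0,1/2)$ if $\epsilon_0$ is small, because $\int\tau_1\,d\sigma=0$. Finally, a dyadic partition of unity lets us write $f=\sum_{k\ge4}f_k$ outside $B(0,1/2)$, where $f_k$ is supported in $B(0,2^k)$ and has Lipschitz constant $O(2^{-k(n+\beta)})$. Therefore
\[
\Big|\int f\,d(\sigma-\mu)\Big|\lesssim\sum_{k\ge4}2^{-k\beta}(\alpha_4+\dots+\alpha_k)\lesssim a(X).\qedhere
\]
\end{proof}

Let $X$ and $\mu$ be as in the lemma, and let $\nu$ be the unit normal to $P$ that points toward $X$. We have
\[
D_\mu=(c_\beta\lambda)^{-1/\beta}\dist(\cdot,P),\qquad\text{where }c_\beta:=\int_{\R^d}(1+|z|^2)^{-\frac{d+\beta}2}dz .
\]
Applying \eqref{flat} to the kernel in \eqref{defD} and its derivatives, we get $|\nabla^i(D^{-\beta}-D_\mu^{-\beta})|\lesssim a\,\delta^{-\beta-i}$ at $X$, for $i=0,1,2$. Since $D(X)\approx D_\mu(X)\approx\delta(X)$, the chain rule gives
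\begin{gather}
\nabla D(X)=(c_\beta\lambda)^{-1/\beta}\nu+O(a(X)),\label{gradD}\\
\delta(X)|\nabla^2D(X)|\lesssim a(X).\label{hessD}
\end{gather}
By \eqref{Dbounds}, the bound \eqref{hessD} also holds where $a>\epsilon_0$, hence in all of $\om$. After decreasing $\epsilon_0$, we get from \eqref{gradD} a constant $c_0>0$ such that
\begin{equation}\label{lowD}
|\nabla D|\ge c_0\qquad\text{where }a\le\epsilon_0 .
\end{equation}

\section{A divergence-free vector field}\label{Sfield}

\subsection{Construction of the field}

\begin{proposition}\label{PH}
There are $c_1>0$ and a vector field $H$ on $\om':=\{X\in\om:\delta(X)<c_1R_0\}$ such that $|H|\lesssim1$, $\diver H=0$ in the sense of distributions, and
\begin{equation}\label{Hest}
H=|\nabla D|^{-\beta-1}\nabla D+O(a)\qquad\text{where }a\le\epsilon_0 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: The curves.} Let $y\in\pom$. For each $k\in\mathbb Z$ with $2^k<R_0$, let $Y_k$ be a point where $D$ attains its maximum over $\om\cap\overline B(y,2^k)$. By \eqref{Dbounds} and the corkscrew condition, $Y_k$ exists and $\delta(Y_k)\approx2^k$. The first order condition for a maximum reads
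\begin{equation}\label{Lagrange}
Y_k=y+2^k\frac{\nabla D(Y_k)}{|\nabla D(Y_k)|}\qquad\text{unless }\nabla D(Y_k)=0 .
\end{equation}
We join $Y_{k-1}$ to $Y_k$ by the line segment if this segment lies in $\{Y\in\om:D(Y)\ge D(Y_{k-1})\}$, and by a path given by (P) otherwise. In both cases we parametrize by $[2^{k-1},2^k]$, with constant speed. With $T:=\sup\{2^k:2^k<R_0\}\ge R_0/2$, this defines a Lipschitz curve $\gamma_y:(0,T)\to\om$ such that
\begin{equation}\label{curve}
|\gamma_y'(t)|\lesssim1,\qquad|\gamma_y(t)-y|\lesssim t,\qquad\delta(\gamma_y(t))\ge2c_2t,
\end{equation}
for some $c_2\in(0,\frac12)$. To make $\gamma_y$ a Borel function of $y$, take for $Y_k$ the first maximizer in lexicographic order, and in (P) the first suitable list of rational intermediate vertices in a fixed enumeration.

\medskip
\noindent{\bf Step 2: The field.} Fix a radial function $\theta\in C_0^\infty(B(0,c_2))$ with integral $1$, and let $\theta_t=t^{-n}\theta(\cdot/t)$. For $X\in\om$, set
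\begin{equation}\label{defH}
H(X):=c_\beta\int_{\pom}\int_0^T\theta_t(X-\gamma_y(t))\Big(\gamma_y'(t)+\frac{X-\gamma_y(t)}t\Big)\,dt\,d\sigma(y).
\end{equation}
By \eqref{curve} there is $N\ge8$ such that the integrand vanishes unless
\begin{equation}\label{range}
t\in I:=[\delta(X)/N,\,N\delta(X)]\qquad\text{and}\qquad|X-y|\le Nt .
\end{equation}
Hence $|H|\lesssim1$. We take $c_1=1/(2N)$, so that $I\subset(0,T)$ when $X\in\om'$.

Let $\psi\in C_0^\infty(\om')$ and $\Psi_y(t):=\iint_{\R^n}\theta(Z)\psi(\gamma_y(t)+tZ)\,dZ$. The function $\Psi_y$ is Lipschitz, with compact support in $(0,T)$. Differentiating under the integral sign and setting $X=\gamma_y(t)+tZ$, we find
\[
\iint H\cdot\nabla\psi=c_\beta\int_{\pom}\int_0^T\Psi_y'(t)\,dt\,d\sigma(y)=0 .
\]

\medskip
\noindent{\bf Step 3: The curves follow the normal.} Fix $X\in\om'$ with $a:=a(X)\le\epsilon_0$, write $\delta=\delta(X)$, and let $\mu$, $\lambda$, $P$, $\nu$ be as in Section \ref{Salpha}. Both vectors in \eqref{Hest} are bounded, so we may assume that $a$ is smaller than any fixed constant. We claim that
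\begin{equation}\label{straight}
\gamma_y(t)=y+t\nu+O(a\delta),\qquad\gamma_y'(t)=\nu+O(a)
\end{equation}
whenever $(y,t)$ satisfies \eqref{range} and $2^{k-1}<t<2^k$ for some $k$.

Let $W:=\{Y\in\om\cap\overline B(y,2^k):D(Y)\ge\frac12D(Y_{k-1})\}$. Each $Y\in W$ satisfies $|X-Y|\lesssim\delta$ and $\delta(Y)\gtrsim\delta$. We integrate \eqref{hessD} along a path from $X$ to $Y$ given by (P). With Lemma \ref{La} and \eqref{gradD}, this gives
\begin{equation}\label{onW}
\nabla D=(c_\beta\lambda)^{-1/\beta}\nu+O(a)\qquad\text{on }W .
\end{equation}
The set $W$ contains $Y_{k-1}$ and $Y_k$, so \eqref{Lagrange} yields $Y_i=y+2^i\nu+O(a\delta)$ for $i=k-1,k$. The segment from $Y_{k-1}$ to $Y_k$ lies in $\overline B(y,2^k)$ and has direction $\nu+O(a)$. By \eqref{onW}, $D$ increases along it as long as it stays in $W$. So it never leaves $W$, and $D\ge D(Y_{k-1})$ on it. Thus $\gamma_y$ follows this segment, and \eqref{straight} holds.

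\medskip
\noindent{\bf Step 4: Proof of \eqref{Hest}.} Set
\[
f(y):=\int_I\theta_t(X-y-t\nu)\,\frac{X-y}t\,dt .
\]
This integrand also vanishes unless $|X-y|\le Nt$. By \eqref{straight}, for $y\in\pom$ it differs from the integrand of \eqref{defH} by $O(a\delta^{-n})$. Moreover, $f$ is smooth and supported in $B(X,2N\delta)$, and $|f|+\delta|\nabla f|\lesssim\delta^{-d}$. So \eqref{flat} applies, and
\[
H(X)=c_\beta\int f\,d\sigma+O(a)=c_\beta\int f\,d\mu+O(a).
\]
Let $h=\dist(X,P)\in[\delta/2,4\delta]$. For $y\in P$, write $X-y=h\nu+z$ with $z\perp\nu$. Since $\theta$ is radial, the component $z$ integrates to zero. With $\bar\theta(s):=\int_{\nu^\perp}\theta(z+s\nu)\,dz$, we get
\[
\int f\,d\mu=\lambda\nu\int_I\bar\theta\Big(\frac ht-1\Big)\frac{h\,dt}{t^2}=\lambda\nu\int_\R\bar\theta(s)\,ds=\lambda\nu,
\]
because $I\supset[2h/3,2h]$. Finally, $c_\beta\lambda\nu=|\nabla D|^{-\beta-1}\nabla D+O(a)$ at $X$, by \eqref{gradD}.
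\end{proof}

\subsection{Adapting the field to the operator}

By Lemma \ref{La} and \eqref{DKP},
\[
\kappa:=a+\delta|\nabla\B|+|\cC|\in CM .
\]
The function $\kappa$ need not be bounded.

\begin{lemma}\label{Lw}
There are a function $w\in W^{1,2}_{loc}(\om')$ with $w\approx\delta$ and a vector field $V\in L^2_{loc}(\om')$ with $\diver V=0$ such that, almost everywhere in $\om'$,
\begin{gather}
\delta|\nabla\ln(w/D)|+|V-\A\nabla w|\lesssim\kappa,\qquad|V|+|\nabla w|\lesssim1+\kappa,\label{w1}\\
-C\kappa^2\le V\cdot\nabla D\le C(1+\kappa^2).\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact set of pairs $(A,\xi)$, where the matrix $A$ satisfies \eqref{ell} with constant $2C_\A$ and $c_0\le|\xi|\le C_0$. On $\mathcal K$, define
\[
b:=\frac{|\xi|^{1-\beta}}{A\xi\cdot\xi},\qquad\zeta:=bA\xi-|\xi|^{-\beta-1}\xi,\qquad S:=\frac{\zeta\xi^T-\xi\zeta^T}{|\xi|^2}.
\]
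Then $\zeta\cdot\xi=0$, so the antisymmetric matrix $S$ satisfies $S\xi=\zeta$. Extend $b$ and $S$ to bounded Lipschitz functions of all pairs $(A,\xi)$, keeping $b\approx1$ and $S$ antisymmetric. From now on $b$ and $S$ are evaluated at $(\B,\nabla D)$. They belong to $W^{1,2}_{loc}(\om)$, and $\delta|\nabla b|+\delta|\nabla S|\lesssim\kappa$ by \eqref{hessD}. Set
\[
w:=bD,\qquad V_i:=H_i+\sum_j\partial_j(DS_{ij}).
\]
Then $\diver V=0$ by antisymmetry. Also
\[
V=H+S\nabla D+O(\kappa),\qquad\A\nabla w=b\A\nabla D+O(\kappa).
\]
Where $\kappa$ is small, $(\B,\nabla D)\in\mathcal K$ by \eqref{lowD}, so \eqref{Hest} gives
\[
H+S\nabla D=b\B\nabla D+O(\kappa)=b\A\nabla D+O(\kappa).
\]
Elsewhere $H+S\nabla D$ and $b\A\nabla D$ are $O(\kappa)$, since they are bounded. This proves \eqref{w1} and the upper bound in \eqref{w2}.

By \eqref{lowD}, we have $|\nabla D|^2\ge c_0^2(1-a/\epsilon_0)$ everywhere. Hence
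\[
V\cdot\nabla D=b\A\nabla D\cdot\nabla D+O(\kappa)\ge c-C\kappa\ge-\frac{C^2}{4c}\,\kappa^2 .\qedhere
\]
\end{proof}

\section{Proof of $(ii)\implies(iii)$}\label{Sdirect}

Fix $K\ge2/c_1$ large enough for Lemma \ref{Llog}.

\medskip
\noindent{\bf Step 1: Reduction to small balls.} Let $B$ and $u$ be as in $(iii)$, let $r$ be the radius of $B$, and set $s:=\min\{r,R_0\}/(4K)$. Note that $s^d\lesssim\sigma(B)$. The part of $B\cap\om$ where $\delta\ge s/2$ is covered by $O(1)$ balls of radius $s/16$ centered in it. On each of them $\iint|\nabla\ln u|^2\lesssim s^{n-2}$, by the interior Caccioppoli and Harnack inequalities. By \eqref{Dbounds}, this part contributes $O(s^d)$ to \eqref{est}. The rest of $B\cap\om$ is covered by $O(1)$ boundary balls $B'$ of radius $s$ with $KB'\subset2B$.

After rescaling and multiplying $u$ by a constant, we may therefore assume that $B$ and $u$ are as in Lemma \ref{Llog}. Then $2B\cap\om\subset\om'$. Set $F:=\ln(u/w)$. By \eqref{w1} and $\kappa\in CM$, it is enough to prove that
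\begin{equation}\label{goal}
\iint_{B\cap\om}\delta|\nabla F|^2\lesssim1 .
\end{equation}

\medskip
\noindent{\bf Step 2: Integration by parts.} Take $\eta$ as in Lemma \ref{Llog}, with $\eta=1$ on $B$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $k\ge1$, set
\[
\chi_k:=\chi(2^kD),\qquad\phi:=\eta\chi_k,\qquad E_k:=\{X\in2B\cap\om:1<2^kD(X)<2\}.
\]
The sets $E_k$ are disjoint, and $|E_k|\lesssim2^{-k}$ by \eqref{layer}. Consequently
\begin{equation}\label{cutoff}
\iint\big(|\nabla\phi|+\delta|\nabla\phi|^2\big)+\iint_{2B\cap\om}\kappa^2\delta^{-1}\lesssim1 .
\end{equation}
Since $\phi$ has compact support in $2B\cap\om$, the quantity $J_k:=\iint\phi^2\delta|\nabla F|^2$ is finite.

We test $Lu=0$ with $\phi^2e^{-F}=\phi^2w/u$. Since $e^{-F}\nabla u=w\nabla F+\nabla w$, we get
\[
\iint\A(w\nabla F+\nabla w)\cdot\big(\nabla(\phi^2)-\phi^2\nabla F\big)=0 .
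\]
We also have $\iint V\cdot\nabla(\phi^2F)=0$. Adding the two identities gives
\begin{multline*}
\iint\phi^2w\,\A\nabla F\cdot\nabla F=\iint\A(w\nabla F+\nabla w)\cdot\nabla(\phi^2)\\
+\iint\phi^2(V-\A\nabla w)\cdot\nabla F+\iint F\,V\cdot\nabla(\phi^2).
\end{multline*}
By \eqref{w1}, \eqref{cutoff}, and the Cauchy-Schwarz inequality, the first two terms on the right are $O(J_k^{1/2}+1)$. By \eqref{log1}, $|F|\lesssim1+|\ln\delta|$. So the part of the last term in which the derivative falls on $\eta$ is at most
\[
C\iint_{2B\cap\om}(1+|\ln\delta|)(1+\kappa)\lesssim1,
\]
by \eqref{layer} and \eqref{cutoff}. We have proved that
\begin{equation}\label{ibp}
cJ_k\le CJ_k^{1/2}+C+2^k\iint_{E_k}\eta^2\,(\chi^2)'(2^kD)\,F\,V\cdot\nabla D .
\end{equation}

\medskip
\noindent{\bf Step 3: The boundary term.} We have $0\le(\chi^2)'\lesssim1$. Considering the two signs of $F$ separately, we get from \eqref{w2} that
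\[
F\,V\cdot\nabla D\le CF_++C|F|\kappa^2 .
\]
On $E_k$ we have $w\approx\delta\approx2^{-k}$, hence $|F|\lesssim k$ and $F_+\lesssim1+\ln^2(1+2^ku)$. The last term of \eqref{ibp} is therefore at most a constant times
\[
2^k|E_k|+2^{-k}\iint\eta^2\ln^2(1+2^ku)\,\delta^{-2}+k\,m_k,\qquad m_k:=\iint_{E_k}\kappa^2\delta^{-1}.
\]
The first term is $O(1)$, and so is the second, by \eqref{log2}. Thus $J_k\lesssim1+km_k$.

By \eqref{cutoff} the series $\sum_km_k$ converges, so $\liminf_{k\to\infty}km_k=0$. Since $\chi_k\to1$ in $\om$, Fatou's lemma gives \eqref{goal}. This proves $(ii)\implies(iii)$, with the stated dependence of the constants.\qed

\section{The converse}\label{Sconv}

We no longer assume that $\pom$ is uniformly rectifiable. The next theorem contains $(v)\implies(i)$, and so completes the proof of Theorem \ref{Main}.

\begin{theorem}\label{Tconv}
Let $\om$ and $L$ be as in Theorem \ref{Main}, and let $X_0\in\om\cup\{\infty\}$. Suppose that a positive solution $G$ in $\om\setminus\{X_0\}$ satisfies \eqref{est}, with a fixed constant, for all boundary balls $B$ with $X_0\notin2B$. Then $\R^n\setminus\overline\om$ satisfies the corkscrew condition.
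\end{theorem}

We will use the usual compactness of Ahlfors regular measures twice. Let $\sigma_j$ be measures with supports $\Gamma_j$ such that $\dist(0,\Gamma_j)$ is bounded. Assume that, with a uniform constant, they satisfy the upper bound in \eqref{AR} at all scales and the lower bound up to scales that tend to infinity. Then a subsequence converges weakly to a measure $\sigma_\infty$ that is Ahlfors regular at all scales, and its support $\Gamma_\infty$ satisfies $\dist(\cdot,\Gamma_j)\to\dist(\cdot,\Gamma_\infty)$ locally uniformly. The tails of the integrals \eqref{defD} are uniformly small, so $D_{\sigma_j}\to D_{\sigma_\infty}$ in $C^2_{loc}(\R^n\setminus\Gamma_\infty)$.

Suppose in addition that the $\Gamma_j$ are the boundaries of domains that satisfy (P) uniformly, and that each point of $\R^n\setminus\Gamma_\infty$ lies in these domains for large $j$. Then $\R^n\setminus\Gamma_\infty$ satisfies (P), as one sees by using the paths of the $j$-th domain for large $j$. In particular it is connected.

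\begin{lemma}\label{LLiou}
Let $\mu$ be Ahlfors regular of dimension $d$ at all scales, and suppose that the complement $O$ of its support satisfies {\rm(P)}. Then there is no constant elliptic matrix $\A_0$ such that $\diver\A_0\nabla D_\mu=0$ in $O$.
\end{lemma}

\begin{proof}
Suppose that there is one. By \eqref{Dbounds}, $m:=\sup_O|\nabla D_\mu|$ is positive and finite. Choose $X_j\in O$ with $|\nabla D_\mu(X_j)|\to m$. Translate and dilate so that $X_j$ becomes the origin and lies at distance $1$ from the support. With the natural normalization of the measure, this preserves the equation, the number $m$, and all the constants.

Passing to a limit as above, we get an Ahlfors regular measure whose support has a connected complement $O_\infty$ that contains $0$. Its smooth distance $v$ satisfies $\diver\A_0\nabla v=0$ and $|\nabla v|\le m=|\nabla v(0)|$ in $O_\infty$. Let $e=\nabla v(0)/m$. The solution $\partial_ev$ attains its maximum $m$ at $0$, so it is constant by the strong maximum principle. Hence $\nabla v\equiv me$, and $v$ agrees in $O_\infty$ with a nonconstant affine function. This is impossible, because $v>0$ and $O_\infty$ is dense in $\R^n$.
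\end{proof}

\begin{proof}[Proof of Theorem \ref{Tconv}]
Set $h:=\delta|\nabla\ln(G/D)|+\delta|\nabla\B|+|\cC|$. For $j\ge1$, $y\in\pom$, and $s>0$, let
\[
q_j(y,s):=\iint_{\{X\in B(y,js)\cap\om:\ \delta(X)>s/j\}}h^2\delta^{-n}.
\]

\noindent{\bf Step 1: Every ball contains a good ball.} Let $B$ be a boundary ball of radius $r<R_0$. By \eqref{AR}, $\frac12B$ contains two points of $\pom$ at distance $\gtrsim r$ from each other, and one of them is at distance $\gtrsim r$ from $X_0$. So $B$ contains a boundary ball $B'$, of radius $r'\approx r$, with $X_0\notin2B'$. Fubini's theorem, \eqref{est}, and \eqref{DKP} give
\[
\int_{\frac12B'}\int_0^{r'/(2j)}q_j(y,s)\,\frac{ds}s\,d\sigma(y)\le C_j\iint_{B'\cap\om}h^2\delta^{-1}\le C_j'\,r^d .
\]
Since $\int_0ds/s$ diverges, there is $\rho_j>0$, independent of $B$, such that some $y\in\pom$ and $s\ge\rho_jr$ satisfy
\begin{equation}\label{good}
B(y,js)\subset B\setminus\{X_0\}\qquad\text{and}\qquad q_j(y,s)\le1/j .
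\end{equation}

\noindent{\bf Step 2: The limit domain.} Suppose that the conclusion of the theorem fails. Then for each $j$ some boundary ball $B$ of radius $r<R_0$ contains no ball of radius $\rho_jr/j$ that is disjoint from $\overline\om$. Choose $(y,s)$ as in \eqref{good}, and translate and dilate so that $(y,s)=(0,1)$. Denote the resulting objects by $\om_j$, $\sigma_j$, $\A_j=\B_j+\cC_j$, $G_j$, and $h_j$. Then $\diam\om_j\ge j$, and $B(0,j)\setminus\overline{\om_j}$ contains no ball of radius $1/j$.

Pass to a subsequence along which $\sigma_j$ converges to some $\mu$, and let $O$ be the complement of the support of $\mu$. For large $j$, a given compact subset of $O$ stays at a fixed distance from $\pom_j$, so it must lie in $\om_j$. Therefore $O$ satisfies (P). Moreover, $h_j\to0$ in $L^2_{loc}(O)$ by \eqref{good}.

\medskip
\noindent{\bf Step 3: The limit equation.} Let $U\Subset O$ be a ball. Since $\nabla\B_j$ and $\cC_j$ tend to $0$ in $L^2(U)$, the Poincar\'e inequality shows that $\A_j$ minus its average over $U$ tends to $0$ in $L^2(U)$. These averages satisfy \eqref{ell}, and $O$ is connected. So, along a subsequence, $\A_j$ converges almost everywhere in $O$ to a constant elliptic matrix $\A_0$.

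Next, $g_j:=\nabla\ln G_j$ converges in $L^2_{loc}(O)$ to $g:=\nabla\ln D_\mu$. For $\varphi\in C_0^\infty(O)$ and large $j$, we test the equation of $G_j$ with $\varphi/G_j$ and get
\[
\iint_O\A_jg_j\cdot(\nabla\varphi-\varphi g_j)=0 .
\]
The $\A_j$ are uniformly bounded, so the same identity holds for $\A_0$ and $g$. With $\varphi=\psi D_\mu$, it becomes $\iint_O\A_0\nabla D_\mu\cdot\nabla\psi=0$ for all $\psi\in C_0^\infty(O)$. This contradicts Lemma \ref{LLiou}.
\end{proof}

\end{document}
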